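\documentclass[smallextended,numbook]{svjour3}
\smartqed
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\intK}{\mathrm{int}K}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Jac}{\mathrm{Jac}}

\begin{document}

\title{Two Max-Flow Min-Cut Theorems for Nonlinear Feedback Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Topological feedback entropy (TFE) is the smallest bit rate at which a single
channel can keep a nonlinear plant in a compact set. We find the corresponding
thresholds for analytic plants with many sensors and actuators, joined by an
arbitrary network of digital channels, when each actuator satisfies an
accessibility rank condition. If the plant is observable from each sensor, the
threshold is reached when the minimum cut between sensors and actuators equals
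the TFE. If it is only jointly observable and the target set has zero open-loop
entropy, the cut of each group of sensors must carry the positive Lyapunov
exponents hidden from the other sensors, along one periodic orbit common to all
groups. No hyperbolicity is assumed, and routing is optimal in both cases.
\end{abstract}

\section{Introduction}

In 1956, Ford and Fulkerson \cite{FF} proved that the largest flow through a
network equals the capacity of its smallest cut. Han \cite{Han} later found a
counterpart for correlated random sources. These can be reproduced at a sink
essentially when the conditional entropy of each group of sources is below the
capacity of the cut that separates the group from the sink.

For deterministic nonlinear control, the role of source entropy is played by the
\emph{topological feedback entropy (TFE)} of Nair, Evans, Mareels and Moran
\cite{NEMM}, or by the essentially equivalent \emph{invariance entropy}
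\cite{CK,CKN}. It is the least rate at which one channel, from one sensor to one
controller, can keep the state in a given compact set. Hagihara and Nair
\cite{HN} extended a weak form of TFE to partially observed plants and to
discontinuous plants. They named two further goals: to pass from weak invariance
to invariance at every step, and ultimately to understand how information must
flow when nonlinear systems cooperate over several digital channels.

For linear plants, much is known about the second goal. Rate regions for multiple
sensors were found by Tatikonda \cite{Tat} and by Matveev and Savkin \cite{MS05},
under structural conditions on the observation maps. Decentralised and networked
versions appear in \cite{NEC,MS09}. These results rest on splitting the plant
into modes. For nonlinear plants the closest work is that of Kawan and Delvenne
\cite{KD}. They defined a convex set of admissible rate vectors for uncoupled
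subsystems, and computed it for linear systems and for synchronisation of chaos.
With a single channel there are upper bounds from periodic orbits \cite{Kaw11a},
lower bounds from escape rates \cite{Kaw11b,Kaw20}, and an exact formula for
uniformly hyperbolic control sets \cite{DK}. We know of no exact threshold for a
general class of coupled nonlinear plants over a network.

In this paper we prove two such thresholds, for invariance at every step and for
networks of arbitrary topology. In section \ref{sec:ind} the plant is observable
from each sensor. We show that the only quantity that matters is the minimum cut
between all sensors and all actuators, and that its critical value is the TFE.
So decentralisation costs nothing, even if no actuator can hold the state in the
target set alone and no actuator receives more than a small fraction of the TFE.
In section \ref{sec:joint} the sensors are only jointly observable. For target
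sets of zero open-loop entropy we obtain one inequality for each group of
sensors, as in Han's theorem. The conditional entropies are replaced by sums of
Lyapunov exponents along a periodic orbit that the designer may choose. In
contrast to the linear case, the rate region can have a curved boundary.

The two proofs use different tools. The first combines the escape-rate viewpoint
of \cite{Kaw11b} with random covering in the manner of Rogers \cite{Rog}. The
second applies Yomdin's volume estimate \cite{Yom,Gro} along sets of
indistinguishable states, in the integral form used by Kozlovski \cite{Koz}. It
then matches rates to flows as in \cite{Han,Meg}. Both theorems assume a rank
condition on each actuator separately, which for a single controller is just
accessibility. We do not solve the problem without this condition.

\noindent\emph{Terminology.} Logarithms are to base 2, and
$\log^+t=\max(\log t,0)$. If $\alpha$ is an open cover of a compact set $K$,
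then $N(\alpha|K)$ is the least size of a subcover. A \emph{word} is a nonempty
finite sequence of inputs. The $k$th exterior power of a linear map $A$ is
$\wedge^kA$, with $\|\wedge^0A\|=1$. For a map $\sigma$ defined on a
$k$-dimensional cube, $\Jac\,\sigma=\|\wedge^kD\sigma\|$.

\section{Individually Observable Plants}
\label{sec:ind}

We first show that the TFE can be approached by controls that consist of one
fixed word and a short correction, applied by whichever actuator we like. We then
use this to distribute the control task over a network.

\subsection{Topological Feedback Entropy and Nominal Words}

Proofs of the lemmas are given in the Appendix. Let $X$ be $\RR^d$ or the torus
$\RR^d/\mathbb{Z}^d$, let $I$ and $J$ be disjoint, nonempty, finite sets of
\emph{sensors} and \emph{actuators}, and consider the plant
\begin{equation}\label{plant}
x_{k+1}=f(x_k,u_k)\in X,\qquad y^i_k=g^i(x_k)\quad(i\in I),\qquad k\ge0.
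\end{equation}
Here $u_k=(u_k^j)_{j\in J}\in U=\prod_jU^j$, and each $U^j$ is a bounded,
connected, open subset of a Euclidean space. The map $f$ is real analytic on a
neighbourhood of $X\times\overline U$, and the $g^i$ are real analytic with
values in Euclidean spaces. For a word $u\in U^n$, let $f_u$ map $x_0$ to $x_n$
and let $g^i_u$ map $x_0$ to $(y^i_0,\dots,y^i_n)$. We shall often use the fact
that a lower bound on the rank of an analytic matrix function, once it holds at
one point of a connected domain, holds on an open dense set.

Fix a nonempty compact target set $K\subsetneq X$, and let $L\ge1$ bound
$\|D_xf\|$ for all inputs and all $x$ within distance 1 of $K$. A word $u\in U^n$
is \emph{safe} at $x_0$ if $x_1,\dots,x_n\in\intK$. It is \emph{regular} at $x_0$
if, for every $j\in J$, the derivative of $f_u(x_0)$ with respect to the inputs
of actuator $j$ has rank $d$. Both conditions are open in $(x_0,u)$. Let $\cR(x)$
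be the set of states reached from $x$ by safe words, and let
$\cR(V)=\bigcup_{x\in V}\cR(x)$. Assume the following:
\begin{itemize}
\item[(CI)] \emph{Controlled invariance}: at every $x\in K$ some input is safe.
\item[(Ac)] \emph{Accessibility}: at every $x\in K$ some word is regular.
\item[(IOb)] \emph{Individual observability}: for each $i\in I$ there are a state
$x$ and a word $u$ such that $Dg^i_u(x)$ is injective.
\end{itemize}

The last two conditions say nothing about how strong an actuator or a coupling
is. For example, take $d$ scalar agents with $x_{k+1}=F(x_k)+u_k$, where each
coordinate has its own sensor and its own actuator. Then (Ac) and (IOb) hold if,
at a single point, the matrix $DF$ is controllable from each coordinate and
observable from each coordinate. Indeed, one can move to that point and stay
there, and by analyticity it does not matter whether the inputs needed lie in
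$U$. If the interaction graph is strongly connected and has self-loops, this
property of $DF$ is generic \cite{Lin}.

Following the open-cover formulation of \cite{HN}, consider triples
$(\alpha,\tau,G)$, where $\alpha$ is an open cover of $K$ and
$G:\alpha\to U^\tau$, subject to the constraint
\begin{itemize}
\item[(C)] For every $O\in\alpha$, the word $G(O)$ is safe at every point of
$O\cap K$.
\end{itemize}
This constraint is feasible by (CI).

\begin{definition}
The \emph{topological feedback entropy} of the plant (\ref{plant}) on $K$ is
\[
h:=\inf_{(\alpha,\tau,G)\text{ satisfying (C)}}\frac{\log N(\alpha|K)}{\tau}.
\]
\end{definition}

This is a fully centralised quantity, which depends neither on the sensors nor on
how the input is divided among actuators. See \cite{CKN} for its relation to the
definition in \cite{NEMM}.

We do not assume that the plant is controllable in $K$. The next lemma, a version
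of the existence of invariant control sets \cite{CKl}, is a sufficient substitute.

\begin{lemma}\label{lem:return}
Assume (CI) and (Ac). For every $x\in K$ there are a nonempty open set
$V\subseteq\cR(x)$ and an integer $T_0$ with the following property. Every
$y\in\overline{\cR(V)}$ can be steered to every $z\in V$ by a word of length at
most $T_0$ that is safe and regular at $y$.
\end{lemma}

In particular $V\subseteq\cR(V)$. In a triple $(\alpha,\tau,G)$, the inputs of
all actuators may depend on the state at all times. The following result removes
almost all of this dependence.

\begin{proposition}\label{prop:nominal}
Assume (CI) and (Ac), and let $V$ be as in Lemma \ref{lem:return}. There are a
closed ball $B\subset V$ and a word $w^\circ$ such that, for every $\eps>0$ and
for arbitrarily large $n$, some $w\in U^n$ has the following property. For each
$j\in J$ there is a list of at most $2^{n(h+\eps)}$ words, each differing from
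$w^\circ$ only in the inputs of actuator $j$, such that for every $x\in B$ one
word of the list, followed by $w$, is safe at $x$.
\end{proposition}

\begin{proof}
Fix $z\in V$, and let $w^\circ$ be a safe, regular word that steers $z$ to
itself. For each $j$, select $d$ scalar inputs of actuator $j$ in $w^\circ$ with
respect to which the derivative of the end point is invertible. Let $\psi_j(x,v)$
be the end point from $x$ when these inputs are perturbed by $v$. By the implicit
function theorem, there are closed balls $B,B'\subset V$ centred at $z$ and a
small closed cube $\Theta\subset\RR^d$ centred at 0 such that, for all $x\in B$
and $j\in J$, the words with $v\in\Theta$ are safe at $x$ and
$\psi_j(x,\Theta)\supseteq B'$. Let $L'\ge1$ bound the derivatives of the
$\psi_j$ on $B\times\Theta$. By the area formula there is $a>0$ such that, for
$v$ uniform on $\Theta$,
\begin{equation}\label{hit}
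\Pr\{\psi_j(x,v)\in E\}\ge a\,\vol(E)
\qquad\text{for all $x\in B$ and all Borel sets $E\subseteq B'$.}
\end{equation}

Choose a triple satisfying (C) for which $N=N(\alpha|K)$ obeys
$\log N<\tau(h+\eps/2)$, and take the $N$ words of a minimal subcover. By
compactness there is $\delta\in(0,1)$ such that, from every point of $K$, one of
them keeps $x_1,\dots,x_\tau$ at distance at least $\delta$ from
$X\setminus\intK$. Let $n$ be a multiple of $\tau$. The $N^{n/\tau}$
concatenations of these words do the same for $n$ steps. Hence one concatenation
$w$ does so on a compact set $E\subseteq B'$ with
\[
\vol(E)\ge\vol(B')\,2^{-n(h+\eps/2)}.
\]
By the choice of $L$, the word $w$ is safe at every point within distance
$\delta L^{-n}/2$ of $E$.

Take a finite set $Z\subset B$ that comes within $\delta L^{-n}/(2L')$ of every
point of $B$. Its size can be kept below $2^{Cn}$, with $C$ independent of $n$.
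Draw $M=\lfloor2^{n(h+\eps)}\rfloor$ independent uniform points $v_1,\dots,v_M$
from $\Theta$. By (\ref{hit}), the probability that some $x\in Z$ has
$\psi_j(x,v_m)\notin E$ for all $m$ is at most
\[
2^{Cn}\exp\bigl(-a\,\vol(B')\,M\,2^{-n(h+\eps/2)}\bigr),
\]
which is less than 1 for large $n$. Fix a draw for which this does not happen.
Then for every $x\in B$ some $\psi_j(x,v_m)$ lies within $\delta L^{-n}/2$ of
$E$, so $w$ is safe there.
\qed
\end{proof}

\subsection{Invariance Over a Network}
\label{sec:net}

A \emph{network} is a finite directed graph with node set $\cN\supseteq I\cup J$
and a capacity $c_e>0$ on each edge $e$. It may contain relays and cycles. We
assume only that every sensor has a directed path to some actuator, and that
every actuator has a directed path from some sensor.

A \emph{coder-controller} operates as follows. At time $k$, edge $e$ carries
without error one symbol from an alphabet of predetermined size $\mu_e(k)$. The
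symbol is a Borel function of the symbols received by the tail of $e$ before time
$k$ and, if the tail is a sensor $i$, of $y^i_0,\dots,y^i_k$. The input $u^j_k$
is a function of the symbols received by actuator $j$ up to and including time
$k$. As in \cite{NEMM,HN}, rates are time averages:
\begin{equation}\label{rate}
\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\log\mu_e(k)\le c_e
\qquad\text{for every edge }e.
\end{equation}
This model allows arbitrary computation at relays, and also signalling through
the plant.

The network \emph{renders $K$ invariant} if every $x\in K$ has a neighbourhood
$O$ and a coder-controller such that $x_k\in\intK$ for all $k\ge1$ and all
$x_0\in O$. By compactness, this amounts to giving the nodes finitely many bits
about $x_0$ once, at the start. Some such provision is needed because observation
and transmission take time.

For $S\subseteq I$, define the \emph{cut capacity}
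\[
c(S):=\min\Bigl\{\sum_{e\text{ leaves }W}c_e\ :\ S\subseteq W\subseteq\cN\setminus J\Bigr\}.
\]
By the max-flow min-cut theorem \cite{FF}, this is the value of a maximum flow
from $S$ to $J$. The main result of this section follows.

\begin{theorem}\label{thm:one}
Consider the plant (\ref{plant}) under (CI), (Ac) and (IOb), with any network. If
the network renders $K$ invariant, then
\[
c(I)\ge h.
\]
Conversely, if $c(I)>h$, then the network renders $K$ invariant, and it can do so
with relays that only forward messages.
\end{theorem}

A centralised strategy could be run by sending its message to every actuator, but
this needs a cut of capacity $h$ to \emph{each} actuator. The theorem says that a
total of $h$ is enough, however it is divided.

\paragraph{Necessity of the Lower Bound.}
Let $W$ attain $c(I)$. No node outside $W$ is a sensor, and all actuators are
outside $W$. By induction on time, the symbols on the edges leaving $W$ at times
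$0,\dots,n-1$ therefore determine $u_0,\dots,u_{n-1}$. By (\ref{rate}), a given
coder-controller produces at most $2^{nc(I)+o(n)}$ words of length $n$. Finitely
many coder-controllers serve all of $K$. The open sets on which their words are
safe form a cover satisfying (C) with $\tau=n$. Letting $n\to\infty$ gives
$h\le c(I)$.

\paragraph{Achievability of the Lower Bound.}
Choose $\eps>0$ with $h+\eps<c(I)$. Fix $x\in K$, and take $V$ from Lemma
\ref{lem:return} and $B,w^\circ,w,n$ from Proposition \ref{prop:nominal}. By
compactness there is a finite set of \emph{return words}, independent of $n$,
such that every point of $\overline{\cR(V)}$ is steered safely into $B$ by one of
them.

We first let the sensors learn the state. Injectivity of $Dg^i_u$ is preserved
when $u$ is extended. So by (IOb) and analyticity, for some $\ell$ there is an
open dense set of pairs $(z,u)\in X\times U^\ell$ at which all the $Dg^i_u(z)$
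are injective. The pairs with $z\in V$ and $u$ safe at $z$ form a nonempty open
set, so we can choose $(z,u^\circ)$ in both. The actuators begin with a fixed
safe word that steers $x$ to $z$, continues with $u^\circ$, and then continues
for $|\cN|$ more steps. On a small neighbourhood $O$ of $x$ this word is safe and
ends in $\cR(V)$. Moreover, at the time $t_0$ when $u^\circ$ ends, every sensor
can compute the exact state from its own outputs, since $g^i_{u^\circ}$ is
injective near $z$.

Decompose a maximum flow from $I$ to $J$ into simple paths $P$ carrying amounts
$\phi_P$. Fix a sequence of paths $P_0,P_1,\dots$ in which $P$ has limiting
frequency $\phi_P/c(I)$. After the initial word, control proceeds in rounds. If
$P_m$ ends at actuator $j$, then round $m$ consists of
\begin{enumerate}
\item a return word that steers the current state into $B$,
\item a word from the list of actuator $j$ in Proposition \ref{prop:nominal},
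chosen so that the round is safe,
\item the fixed word $w$.
\end{enumerate}
In the first two steps take the first suitable word. Each round is safe and ends
in $\cR(V)$, so the rounds continue for ever.

Since the plant is deterministic, every sensor can compute all these choices at
time $t_0$. At time $t_0+mn$, the index of the return word of round $m$ is sent
to every actuator, along a fixed path from some sensor. At the same time, the
index of the list word is sent along $P_m$. Each round lasts at least $n$ steps,
so round $m$ starts no earlier than $t_0+|\cN|+mn$, and the messages arrive in
time. Every actuator then knows the timing of the round and its own inputs. In
particular, those other than $j$ simply apply their parts of $w^\circ$ in the
second step.

The transmission schedule does not depend on the state, and the average rate on
edge $e$ is at most
\[
\sum_{P\ni e}\frac{\phi_P}{c(I)}\,(h+\eps)+O(1/n)
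\le\frac{h+\eps}{c(I)}\,c_e+O(1/n).
\]
For large $n$ this is below $c_e$, which completes the proof.

\section{Jointly Observable Plants}
\label{sec:joint}

We now allow each sensor to be permanently blind to part of the state. A single
number no longer describes the information that the network must carry, and we
replace it by a function on groups of sensors.

\subsection{Hidden Exponents and Open-Loop Entropy}

Keep (CI) and (Ac), and replace (IOb) by the following conditions:
\begin{itemize}
\item[(JOb)] \emph{Joint observability}: there are a state $x$ and a word $u$
such that $\bigcap_{i\in I}\ker Dg^i_u(x)=\{0\}$.
\item[(ND)] \emph{Nondegeneracy}: $\det D_xf$ is not identically zero on
$X\times U$.
\end{itemize}
For $S\subseteq I$, write $\bar S=I\setminus S$ and
$g^{\bar S}_u=(g^i_u)_{i\in\bar S}$. The directions at $x$ that no sensor outside
$S$ can ever detect form the subspace
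\[
E_S(x):=\bigcap_{\text{all words }u}\ker Dg^{\bar S}_u(x),\qquad E_I(x)=\RR^d.
\]
Generically one word suffices to find this subspace, as in the theory of
universal inputs \cite{WS}.

\begin{lemma}\label{lem:universal}
Assume (ND). There are $\ell\ge1$, an open dense set
$\Omega\subseteq X\times U^\ell$ and integers $d_S$ such that, for all
$(x,u)\in\Omega$ and all $S\subseteq I$,
\[
\ker Dg^{\bar S}_u(x)=E_S(x),\qquad\dim E_S(x)=d_S.
\]
If (JOb) holds, then $d_\emptyset=0$.
\end{lemma}

A \emph{periodic orbit} is a pair $(z,u)$, where $u\in U^T$ is safe at $z$ and
$f_u(z)=z$. Let $A=Df_u(z)$, let $u^{(m)}$ be $u$ repeated $m$ times, and put
\[
H_i:=\bigcap_{m\ge1}\ker Dg^i_{u^{(m)}}(z),\qquad
H_S:=\bigcap_{i\in\bar S}H_i,\qquad H_I:=\RR^d.
\]
Thus $H_i$ is the unobservable subspace of sensor $i$ for the linearisation along
the orbit, and all these subspaces are $A$-invariant. The orbit is
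\emph{admissible} if $u$ is regular at $z$ and $H_\emptyset=\{0\}$.

\begin{definition}
The \emph{hidden exponent} of a group $S\subseteq I$ on the orbit $(z,u)$ is
\[
\lambda_{z,u}(S):=\frac1T\sum_\nu\log^+|\nu|,
\]
where $\nu$ runs over the eigenvalues of $A|_{H_S}$, with multiplicity.
\end{definition}

This is the rate of expansion that only the sensors in $S$ can report. Some
expansion may need no reporting at all, because it does not push the state out of
$K$. To measure it, let $s(u,\delta)$ be the largest number of points of $K$ at
which the word $u$ is safe and whose trajectories under $u$ are pairwise more
than $\delta$ apart at some time.

\begin{definition}
The \emph{open-loop entropy} of $K$ is
\[
h_0:=\sup_{\delta>0}\ \limsup_{n\to\infty}\frac1n\log\sup_{u\in U^n}s(u,\delta).
\]
\end{definition}

For linear plants on $\RR^d$ we have $h_0=0$. Indeed, the difference of two safe
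trajectories is then a bounded solution of the uncontrolled equation, and the
number of separated bounded solutions grows subexponentially. We also have
$h_0=0$ for nonlinear plants on $\RR^d$ that admit a quadratic form $q$, of any
signature, with
\[
q\bigl(f(x,u)-f(x',u)\bigr)-q(x-x')\ge|x-x'|^2\qquad(x,x'\in K,\ u\in U).
\]
In that case $\sum_k|x_k-x'_k|^2$ is uniformly bounded for safe trajectories. So
each of them leaves the $\delta/2$-neighbourhood of a fixed one only boundedly
often, and $s(u,\delta)$ grows polynomially.

The open-loop entropy controls volume growth along safe trajectories.

\begin{lemma}\label{lem:volume}
Let $1\le k\le d$, and let $\Sigma$ be a family of smooth maps
$\sigma:[0,1]^k\to K$ whose derivatives of each order are uniformly bounded. For
every $\eps>0$ there is $C$ such that, for all $\sigma\in\Sigma$, $n\ge1$ and
$u\in U^n$,
\[
\int_{\{t\,:\,u\text{ is safe at }\sigma(t)\}}\Jac(f_u\circ\sigma)(t)\,dt
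\le C\,2^{n(h_0+\eps)}.
\]
\end{lemma}

\subsection{Invariance Under Cut Constraints}

Consider a network as in subsection \ref{sec:net}, and define its \emph{deficit}
\[
\Delta:=\sup_{x\in K}\ \inf_{(z,u)}\ \max_{\emptyset\ne S\subseteq I}
\bigl(\lambda_{z,u}(S)-c(S)\bigr),
\]
where the infimum is over admissible periodic orbits with $z\in\cR(x)$. The main
result of this section follows.

\begin{theorem}\label{thm:two}
Consider the plant (\ref{plant}) under (CI), (Ac), (JOb) and (ND), with any
network. If the network renders $K$ invariant, then
\[
\Delta\le h_0.
\]
Conversely, if $\Delta<0$, then the network renders $K$ invariant, and it can do
so with relays that only forward messages.
\end{theorem}

Raising all capacities by any positive amount strictly lowers $\Delta$. So when
$h_0=0$, the theorem determines the set of sufficient capacity vectors up to its
boundary. For a linear plant the hidden exponents do not depend on the orbit, and
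we obtain inequalities of the form found in \cite{Tat,MS05}, with no condition on
how the unobservable subspaces lie relative to each other.

For a nonlinear plant it matters that one orbit must serve all groups. Take
$K=[-1,1]^2$ and
\[
x^1_{k+1}=2^{1+v_k^2}x^1_k+u^1_k,\qquad x^2_{k+1}=2^{1+(1-v_k)^2}x^2_k+u^2_k.
\]
One actuator sets $v\in(0,1)$ and $u^1,u^2\in(-5,5)$, and sensor $i$ sees $x^i$
and has a direct link of capacity $c_i$. Here $h_0=0$. The hidden exponents of
the two sensors are the orbit averages of $1+v^2$ and $1+(1-v)^2$, and that of
the pair is their sum. By convexity a constant $v$ is best. Up to its boundary,
the rate region is therefore
\[
c_1>1,\qquad c_2>1,\qquad\sqrt{c_1-1}+\sqrt{c_2-1}>1 .
\]

Neither (IOb) in Theorem \ref{thm:one} nor the term $h_0$ in Theorem
\ref{thm:two} can be dropped. On the 2-torus let $x^i_{k+1}=2x^i_k+u^i_k$, with
one actuator and $U=(-1,1)^2$. Let sensor $i$ see $x^i$, and let $K$ be the set
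where $e=x^1-x^2$ satisfies $|e|\le1/10$. A word of length $n$ is safe only for
values of $e_0$ in an interval of length $O(2^{-n})$, and $O(2^n)$ words suffice,
so $h=1$.

With two direct links of capacity $3/4$ we have $c(I)>h$. Yet invariance fails,
because for fixed $x^2_0$ only $2^{3n/4+o(n)}$ words can occur.

Now let both sensors send 10 bits per step to a relay, whose link to the actuator
has capacity $3/2$. Every admissible orbit has hidden exponent 2 for the group
$I$, so $\Delta>0$. Yet invariance is possible. At each odd time $k+1$ the relay
sends a 3-bit approximation of $4e_k$, which the actuator cancels. This keeps
$|e|\le1/40$ at even times and $|e|\le1/20$ at odd times.

We now prove the theorem.

\paragraph{Necessity of the Lower Bound.}
Suppose that the network renders $K$ invariant. Fix $x\in K$ and $\eps>0$. Take
$V,T_0$ from Lemma \ref{lem:return} and $\ell,\Omega$ from Lemma
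\ref{lem:universal}. Choose $(z^\circ,u^\circ)\in\Omega$ with $z^\circ\in V$ and
$u^\circ$ safe at $z^\circ$, and take a coder-controller that works near
$f_{u^\circ}(z^\circ)$. Let $V'\subseteq V$ be a small neighbourhood of $z^\circ$
with $V'\times\{u^\circ\}\subseteq\Omega$. From $y\in V'$, apply $u^\circ$ and
then run the coder-controller for $n$ steps. The resulting word
$w(y)\in U^{\ell+n}$ is safe at $y$, and is a Borel function of $y$ with finitely
many values.

Fix a nonempty $S\subseteq I$. By the constant rank theorem, a neighbourhood of
$z^\circ$ in $V'$ has smooth coordinates in $[0,1]^d$ in which $E_S$ is spanned
by the first $d_S$ directions. Call a set on which the other coordinates are
fixed a \emph{leaf}. By the definition of $E_S$, the map $g^{\bar S}_u$ is
constant on each leaf, for every word $u$.

Let $W$ attain $c(S)$. Take two points of one leaf that produce the same symbols
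on the edges leaving $W$. We claim that they produce the same inputs. Suppose
that the inputs, and the symbols received outside $W$, agree before time $k$.
Every sensor outside $W$ belongs to $\bar S$, so its outputs agree up to time
$k$. Hence the symbols received outside $W$ at time $k$ agree. So do the inputs
at time $k$, since all actuators are outside $W$. This proves the claim. By
(\ref{rate}), for large $n$,
\begin{equation}\label{count}
w(\cdot)\text{ takes at most }2^{n(c(S)+\eps)}\text{ values on each leaf.}
\end{equation}

Define
\[
M_S(y):=\max_{0\le k\le d_S}
\bigl\|\wedge^k\bigl(Df_{w(y)}(y)|_{E_S(y)}\bigr)\bigr\|,
\]
where the word $w(y)$ is held fixed in the differentiation. For $k\ge1$, the
$k$th term is at most a constant times the sum of the Jacobians of $f_{w(y)}$
along the $k$-dimensional coordinate slices of the leaf through $y$. These slices
form a family as in Lemma \ref{lem:volume}. Apply that lemma on each slice to
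each of the words in (\ref{count}), and integrate over the remaining coordinates.
On a neighbourhood $V_0$ of $z^\circ$ contained in all the coordinate charts, we
obtain
\[
\int_{V_0}M_S(y)\,dy\le C\,2^{n(c(S)+h_0+2\eps)},
\]
with $C$ independent of $n$. Divide by the right-hand side and sum over $S$. It
follows that a \emph{single} point $z\in V_0$ satisfies
\begin{equation}\label{goodpoint}
M_S(z)\le C'\,2^{n(c(S)+h_0+2\eps)}\qquad\text{for all nonempty }S\subseteq I,
\end{equation}
with $C'$ independent of $n$.

The state $f_{w(z)}(z)$ lies in $\cR(V)$. By Lemma \ref{lem:return}, a safe,
regular word of length at most $T_0$ steers it back to $z$. Appending this word
to $w(z)$ gives a periodic orbit $(z,u)$ of period $T\ge n$, with $u$ regular at
$z$ and $z\in\cR(x)$. Since $u$ begins with $u^\circ$,
\[
E_S(z)\subseteq H_S\subseteq\ker Dg^{\bar S}_{u^\circ}(z)=E_S(z)
\qquad(S\subseteq I).
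\]
In particular $H_\emptyset=\{0\}$, so the orbit is admissible.

A product of $k$ eigenvalues of $A|_{H_S}$ has modulus at most
$\|\wedge^k(A|_{H_S})\|\le L^{dT_0}M_S(z)$. Thus (\ref{goodpoint}) yields
\[
\lambda_{z,u}(S)\le c(S)+h_0+2\eps+O(1/n)
\]
for all nonempty $S$ simultaneously. Letting $n\to\infty$ and then $\eps\to0$
gives $\Delta\le h_0$.

\paragraph{Achievability of the Lower Bound.}
Suppose that $\Delta<0$ and fix $x\in K$. Choose an admissible orbit $(z,u)$ with
$z\in\cR(x)$, and $\theta\in(0,1)$, such that $\lambda=\lambda_{z,u}$ satisfies
$\lambda(S)\le\theta c(S)$ for all $S\subseteq I$. Repeating $u$ changes neither
$\lambda$ nor admissibility. So we may assume that $T\ge|\cN|$ and
$H_i=\ker Dg^i_u(z)$ for all $i$. A fixed safe word steers a neighbourhood of $x$
into any given ball around $z$. It therefore suffices to keep the state near the
orbit when it starts in a small ball.

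We first describe the rates that the sensors can use. Split the space of linear
functionals on $\RR^d$ as $\bigoplus_\gamma F_\gamma$, where $F_\gamma$ is the
spectral subspace of $\varphi\mapsto\varphi A$ for the eigenvalues of modulus
$2^\gamma$. The value $\gamma=-\infty$ is allowed. The annihilator $H_i^\perp$ is
invariant, so it is the direct sum of the spaces
$F_{\gamma,i}=H_i^\perp\cap F_\gamma$. Admissibility gives
$\sum_iF_{\gamma,i}=F_\gamma$. Since $H_S^\perp=\sum_{i\in\bar S}H_i^\perp$, we have
\begin{equation}\label{rank}
T\lambda(S)=\sum_{\gamma>0}\gamma\Bigl(\dim F_\gamma-\dim\sum_{i\in\bar S}F_{\gamma,i}\Bigr).
\end{equation}

Let $\pi=(i_1,\dots,i_m)$ be an ordering of $I$, and put $S_t=\{i_t,\dots,i_m\}$
and $S_{m+1}=\emptyset$. Build a basis of each $F_\gamma$ by starting with a
basis of $F_{\gamma,i_1}$, extending it by elements of $F_{\gamma,i_2}$, and so
on. Assign each basis functional to the sensor that supplied it. By (\ref{rank}),
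the sum of $\max(\gamma,0)/T$ over the functionals assigned to sensor $i_t$ is
\[
R^\pi_{i_t}:=\lambda(S_t)-\lambda(S_{t+1}).
\]

Next we match these rates to flows. Let $\mathcal F$ be the compact convex set of
vectors $R\ge0$ for which some flow within the capacities sends $R_i$ from each
sensor $i$ to $J$. We claim that a convex combination $\sum_\pi p_\pi R^\pi$ is
bounded coordinatewise by a point of $\theta\mathcal F$.

If not, the separating hyperplane theorem gives $b\ge0$ such that
$b\cdot R^\pi>\theta\,b\cdot R$ for all $\pi$ and all $R\in\mathcal F$. Choose
$\pi$ so that $b_{i_1}\le\dots\le b_{i_m}$, and put $b_{i_0}=0$. There is
$R\in\mathcal F$ with $\sum_{i\in S_t}R_i=c(S_t)$ for every $t$ \cite{Meg}: admit
the sources in the order $i_m,\dots,i_1$, and each time use augmenting paths to
reach a maximum flow. Summation by parts gives
\[
b\cdot R^\pi=\sum_t(b_{i_t}-b_{i_{t-1}})\lambda(S_t)
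\le\theta\sum_t(b_{i_t}-b_{i_{t-1}})c(S_t)=\theta\,b\cdot R,
\]
a contradiction. This proves the claim.

Decompose the flow given by the claim into simple paths. Normalising gives, for
each sensor $i$, a probability distribution $p^i$ on paths from $i$ to $J$ such
that
\begin{equation}\label{load}
\sum_{i\in I}\Bigl(\sum_\pi p_\pi R_i^\pi\Bigr)\sum_{P\ni e}p^i_P\le\theta c_e
\qquad\text{for every edge }e.
\end{equation}
For a sensor that sends no flow, use any path to $J$.

We now construct the coder-controller. Fix $\eps>0$, a large $n\ge3$, and then a
small $\delta>0$. Time is divided into rounds of $n$ periods. Each round has a
\emph{type}, consisting of an ordering $\pi$ and one path for each sensor. The
types follow a fixed sequence whose limiting frequencies are given by the product
of $p$ and the $p^i$.

Suppose that a round starts at $z+\xi$ with $|\xi|\le\delta$. All actuators apply
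$u$ during the first $n-1$ periods. In the last period, actuator $j$ adds a
perturbation $v_j=O(\delta)$ to its inputs. The round ends at $z+\xi^+$, where
\begin{equation}\label{lin}
\xi^+=A^n\xi+\sum_j\Gamma_jv_j+O(\delta^2).
\end{equation}
Each $\Gamma_j$ is surjective, because $u$ is regular. Here and below, the
constants in $O(\cdot)$ may depend on $n$.

Let $\varphi\in F_\gamma$, with $\gamma\ge0$, be a basis functional assigned to
sensor $i$ under $\pi$. Then $\varphi A^n\in H_i^\perp$, which is the row space
of $Dg^i_u(z)$. So after the first period, sensor $i$ can compute
$\varphi A^n\xi$ with error $O(\delta^2)$ from its own outputs. For large $n$ we
have $|\varphi A^n\xi|\le2^{n(\gamma+\eps)}\delta$. Hence $n(\gamma+2\eps)$ bits
suffice to specify a number $a_\varphi=O(\delta)$ with
\[
|a_\varphi-\varphi A^n\xi|\le\delta/n+O(\delta^2).
\]
The sensor sends $a_\varphi$ along its path, and it arrives before the last
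period.

Let $(e_\varphi)$ be the basis of $\RR^d$ dual to the full basis of functionals
built for $\pi$. Using a fixed right inverse of $\Gamma_j$, actuator $j$ chooses
$v_j$ so that $\Gamma_jv_j=-\sum a_\varphi e_\varphi$, summed over the messages
addressed to it. By (\ref{lin}), every basis functional $\varphi\in F_\gamma$
satisfies
\[
|\varphi\xi^+|\le
\begin{cases}
\delta/n+O(\delta^2),&\gamma\ge0,\\
\|\varphi A^n\|\,\delta+O(\delta^2),&\gamma<0.
\end{cases}
\]
In the second case $\|\varphi A^n\|\to0$ as $n\to\infty$. Only finitely many
bases are used. So for $n$ large and then $\delta$ small, $|\xi^+|\le\delta$ in
rounds of every type. Throughout a round, states and inputs stay within
$O(\delta)$ of the periodic orbit, and hence in $\intK$ and $U$ respectively.

Finally, in a round of $nT$ steps sensor $i$ sends at most $n(TR^\pi_i+2d\eps)$
bits. By (\ref{load}), the average rate on edge $e$ is at most
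$\theta c_e+2d|I|\eps$. For small $\eps$ this is below $c_e$, which completes the
proof.

\section{Conclusion}

We have shown that cut capacities decide whether a network can keep an analytic
plant in a compact set, in two settings. When the plant is observable from each
sensor, one cut matters and its critical value is the TFE, for every target set
satisfying (CI). When the sensors are only jointly observable and the open-loop
entropy vanishes, there is one cut for each group of sensors, and the critical
values are the hidden exponents of a common periodic orbit. In neither setting
can computation at relays or signalling through the plant lower the threshold.

Several cases remain open. We have not treated equality in the cut conditions,
disturbances, or actuators that fail (Ac) individually. When the sensors are only
jointly observable and $h_0>0$, Theorem \ref{thm:two} leaves a gap of width $h_0$.
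The example on the torus shows that a relay may then save capacity by computing a
function of its inputs, so a complete answer in that case must take account of
function computation in networks.

\appendix

\section{Proof for Lemma \ref{lem:return}}

Let $x'\in K$. By (Ac) and analyticity, for some $\ell$ the words regular at $x'$
are open and dense in $U^\ell$. By (CI), the safe ones form a nonempty open set.
So some word is both safe and regular at $x'$. By the implicit function theorem,
there are an open set $O\ni x'$ and a nonempty open set $V$ such that every point
of $O$ can be steered to every point of $V$ by a safe, regular word of length
$\ell$. Choose finitely many such pairs $(O_b,V_b)$ whose first members cover $K$.

For $y\in K$ let $Q(y)=\{b:O_b\cap\cR(y)\ne\emptyset\}$. This set is nonempty,
and $Q(y')\subseteq Q(y)$ whenever $y'\in\cR(y)$. Given $x$, choose
$y_0\in\cR(x)$ with $|Q(y_0)|$ minimal. Pick $b\in Q(y_0)$ and put $V=V_b$, so
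that $V\subseteq\cR(y_0)\subseteq\cR(x)$. By minimality, every $y\in\cR(V)$ has
$Q(y)=Q(y_0)$, and so can be steered safely into $O_b$.

Now let $y\in\overline{\cR(V)}\subseteq K$, and choose $a$ with $y\in O_a$. Since
$O_a$ meets $\cR(V)$, we have $V_a\subseteq\cR(V)$. Thus $y$ can be steered safely
into $V_a$, and from there into $O_b$. The same word works near $y$, so by
compactness these words can be chosen of bounded length. Append a safe, regular
word that leads from the point reached in $O_b$ to $z$. The whole word is regular
at $y$, because its final segment is regular.

\section{Proof for Lemma \ref{lem:universal}}

Let $r_S$ be the largest rank of $Dg^{\bar S}_u(x)$ over all states and all
words. Extending a word cannot lower this rank. So for some $\ell$, the set
$\Omega$ of pairs $(x,u)\in X\times U^\ell$ at which the rank is $r_S$ for every
$S$ is open and dense.

The pairs at which $Df_u(x)$ is invertible are also open and dense. This follows
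from (ND) by induction on the length: where $Df_u(x)$ is invertible, the map
$(x,u,u')\mapsto(f_u(x),u')$ is open, so its image meets the dense set where
$\det D_xf\ne0$.

Take $(x,u)\in\Omega$ with $Df_u(x)$ invertible. By the maximality of $r_S$, no
extension of $u$ has a smaller kernel than $Dg^{\bar S}_u(x)$. Therefore
$Df_u(x)$ maps this kernel into $E_S(f_u(x))$. Varying $x$, we find that
$\dim E_S(y)\ge d-r_S$ for all $y$ in a nonempty open set. This inequality says
that all minors of order $r_S+1$ formed from rows of the matrices
$Dg^{\bar S}_{u'}(y)$, over all words $u'$, vanish. The minors are analytic in
$y$, so the inequality holds on all of $X$.

On $\Omega$, the subspace $E_S(x)$ is contained in $\ker Dg^{\bar S}_u(x)$, which
has dimension $d_S:=d-r_S$. Hence the two are equal. Condition (JOb) says that
$r_\emptyset=d$.

\section{Proof for Lemma \ref{lem:volume}}

Call a $C^r$ map \emph{$M$-bounded} if its derivatives of orders $1,\dots,r$ have
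norm at most $M$. We use the reparametrisation lemma of Yomdin and Gromov
\cite{Yom,Gro}:
\begin{quote}
For all $r,k,d$ there is $\kappa$ with the following property. If
$\zeta:[0,1]^k\to\RR^d$ is $M$-bounded with $M\ge1$, and $B$ is a unit ball, then
$\zeta^{-1}(B)$ is covered by the images of at most $\kappa M^{k/r}$ maps
$\psi:[0,1]^k\to[0,1]^k$ of class $C^r$ for which $\zeta\circ\psi$ is 1-bounded.
\end{quote}

Fix integers $r$ and $m$. If $\delta$ is small enough, then for every $y\in K$
and every word $u'\in U^m$ safe at $y$, the rescaled map
\[
\xi\mapsto\delta^{-1}\bigl(f_{u'}(y+\delta\xi)-f_{u'}(y)\bigr)
\]
is $L^m$-bounded on the ball of radius $d+1$. This is because rescaling
multiplies the derivative of order $s$ by $\delta^{s-1}$.

Let $u\in U^n$ be safe at $y_0\in K$, with trajectory $y_0,\dots,y_n$. Let $Y$ be
the set of $t$ for which the trajectory of $\sigma(t)$ under $u$ stays within
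$\delta$ of this one. Subdivide $[0,1]^k$ into a number of cubes depending only
on $\Sigma$, $r$ and $\delta$, so that $\delta^{-1}(\sigma-y_0)$ is 1-bounded on
each after affine reparametrisation. Discard the pieces whose images miss the
unit ball. The remaining images lie in the ball of radius $d+1$.

Compose each piece with the rescaled map of the first $m$ steps. The result is
$\kappa'L^m$-bounded, where $\kappa'$ depends only on $r$ and $d$. Apply the
reparametrisation lemma, discard the pieces that miss the unit ball, and repeat
with the next $m$ steps. Each repetition multiplies the number of pieces by at
most $\kappa''L^{mk/r}$, where $\kappa''\ge1$ depends only on $r$ and $d$. Fewer
than $m$ steps remain at the end. So $Y$ is covered by the images of at most
$C(\kappa''L^{mk/r})^{n/m}$ maps $\psi$, and the derivatives of the maps
$f_u\circ\sigma\circ\psi$ are bounded independently of $n$. By the area formula,
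\[
\int_Y\Jac(f_u\circ\sigma)\le\sum_\psi\int_{[0,1]^k}\Jac(f_u\circ\sigma\circ\psi)
\le C'\bigl((\kappa'')^{1/m}L^{k/r}\bigr)^n.
\]
Choose $r$ and then $m$ so that $(\kappa'')^{1/m}L^{k/r}\le2^{\eps/2}$.

Finally, take a maximal separated set as in the definition of $s(u,\delta)$. The
sets $Y$ belonging to its points cover the domain of integration in the lemma.
Their number is at most $C''2^{n(h_0+\eps/2)}$, uniformly in $u$. Summing over
them proves the lemma.

\end{document}
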